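\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\dist{\operatorname{dist}}
\def\grad{\operatorname{grad}}
\def\Re{\operatorname{Re}}
\def\CC{\mathbb C}
\def\PSH{\mathcal{PSH}}
\def\eps{\varepsilon}

\title[Plurisubharmonic functions on a Reinhardt domain]
{On upper limits of plurisubharmonic functions: a Reinhardt example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of a theorem of Nikolov, Pflug, Thomas and
Zwonek, with the optimal boundary regularity: there is a bounded
non-pseudoconvex $C^{1,1}$-smooth domain carrying a negative
plurisubharmonic function whose upper limit vanishes on the whole
boundary.
\end{abstract}

\maketitle

\section{Introduction and result}

Consider the following two conditions on a bounded domain
$D\subset\CC^n$:
\smallskip

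(i) some $v\in\PSH(D)$ satisfies $\lim_{z\to a}v(z)=\infty$ for all
$a\in\partial D$;

(ii) some $v\in\PSH(D)$ satisfies $\limsup_{z\to a}v(z)=\infty$ for
all $a\in\partial D$.
\smallskip

The first is one of the usual definitions of pseudoconvexity.
Nikolov, Pflug, Thomas and Zwonek proved that the second is strictly
weaker, even for domains in $\CC^2$ of class $C^{1,1-\eps}$, where
$\eps\in(0,1)$ is arbitrary (Theorem 1 in \cite{NPTZ}). The purpose
of this note is to give a short proof of their theorem. We prove it
in the following form, in which one domain serves for all $\eps$.

\begin{theorem}\label{main}
Let $n\ge2$. There exist a bounded Reinhardt domain $D\subset\CC^n$
with $C^{1,1}$-smooth boundary which is not pseudoconvex, and a
continuous plurisubharmonic function $u:D\to[-1,0)$ such that
$$
\limsup_{z\to a}u(z)=0\quad\text{for all }a\in\partial D.
$$
Consequently, {\rm(ii)} holds with $v=-\log(-u)$.
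\end{theorem}

One cannot replace $C^{1,1}$ by $C^2$ (see Proposition 2 in
\cite{NPTZ}).
\smallskip

The proof in \cite{NPTZ} has two steps. First, a non-pseudoconvex
Hartogs domain with a dense set of strictly pseudoconvex boundary
points is built by adding infinitely many generations of bumps to a
dented ball. Then $u$ is obtained from the supremum of rescaled peak
functions. Nguyen and Thomas carried out the first step in the class
$C^{1,1}$, by integrating a Lipschitz staircase function which grows
only on a Cantor set of positive measure (see Proposition 1.2 and
Section 5.1 in \cite{NT}). So the regularity in Theorem \ref{main} is
not new. We take the two-step plan from \cite{NPTZ}, and the use of a
Cantor set of positive measure in this problem is due to \cite{NT}.

What is new is the domain. In both papers a given domain is perturbed
by an inductively constructed function of $\Re z_1$, multiplied by a
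cut-off function. One then has to estimate the Laplacian of the
result, and to find a point over the Cantor set where
pseudoconvexity fails. We integrate the staircase against $dt/t$ and
evaluate at $|z_1|$. This gives a function which is harmonic over the
gaps of the Cantor set, so there is no Laplacian to estimate and the
peak functions are explicit. It grows only logarithmically, so no
cut-off is needed. Finally, pseudoconvexity fails just because the
radius of the fibre over $z_1$ is larger for $|z_1|=3$ than for
$|z_1|=2$. The structure of the Cantor set plays no role, and there
is no induction.

\section{Proof of Theorem 1}

We begin with the domain. Write $z=(z_1,z')\in\CC\times\CC^{n-1}$.

\begin{lemma}\label{dom}
There are a function $\rho\in C^{1,1}(\CC^n)$ and a non-empty closed
set $E\subset\CC^n$ such that:

{\rm(a)} $\rho(z)-\|z\|^2$ is pluriharmonic on $\CC^n\setminus E$;

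{\rm(b)} $D:=\{\rho<0\}$ is a bounded Reinhardt domain, and
$\grad\rho\neq0$ on $\{\rho=0\}$; in particular,
$\partial D=\{\rho=0\}$ is $C^{1,1}$-smooth;

{\rm(c)} $\partial D\setminus E$ is dense in $\partial D$;

{\rm(d)} $D$ is not pseudoconvex.
\end{lemma}

\begin{proof}
Let $K\subset[1,2]$ be any nowhere dense compact set of Lebesgue
measure $|K|>0$ (for instance, delete from $[1,2]$ open intervals of
total length $1/2$ which cover the rationals). The function
$m(t):=|K\cap[0,t]|/|K|$ is Lipschitz, locally constant off $K$, equal
to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Put
$$
h(r):=5+18\int_0^r m(t)\,\frac{dt}{t},\qquad
\rho(z):=\|z\|^2-h(|z_1|),
$$
and $E:=\{z:|z_1|\in K\}$. Since $h'$ is Lipschitz and $h$ is constant
on $[0,1]$, we have $\rho\in C^{1,1}(\CC^n)$.
\smallskip

(a) On each component of $(0,\infty)\setminus K$ we have
$h(r)=A+B\log r$ for some constants $A,B$, and $B=0$ near $r=0$. So
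$h(|z_1|)$ is pluriharmonic off $E$.
\smallskip

(b) We have $D=\{z:\|z'\|^2<g(|z_1|)\}$, where $g(r):=h(r)-r^2$
satisfies
$$
g\ge1\ \text{ on }[0,2],\qquad
g'(r)=\frac{2(9-r^2)}{r}\ \text{ for }r\ge2.
$$
Thus $g$ increases strictly on $[2,3]$ and then decreases strictly to
$-\infty$. It has a single zero $R>3$, and $g'(R)<0$. Hence $D$ is
bounded. It is connected, since its fibres are balls centred on the
disc $\{|z_1|<R,\ z'=0\}$. If $\rho(z)=0$, then $z'\neq0$ or
$|z_1|=R$, and in both cases $\grad\rho(z)\ne0$.
\smallskip

(c) If $z\in\partial D\cap E$, then $g(|z_1|)\ge1$. As $K$ is nowhere
dense, we may let $\zeta\to z_1$ with $|\zeta|\notin K$. Then the
points $\bigl(\zeta,\sqrt{g(|\zeta|)/g(|z_1|)}\,z'\bigr)$ lie in
$\partial D\setminus E$ and tend to $z$.
\smallskip

(d) This is the classical argument of Hartogs. Let
$\mu:=\min_{[0,3]}g$, so that $0<\mu\le g(2)<g(3)$. Then both sets
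$$
Z:=\{|z_1|\le3,\ \|z'\|^2<\mu\},\qquad
L:=\{|z_1|=3,\ \|z'\|^2\le\mu\}
$$
lie in $D$, and $L$ is compact. The maximum principle in the variable
$z_1$ gives $\sup_Zv\le\max_Lv<\infty$ for every $v\in\PSH(D)$. But
$\overline Z$ meets $\partial D$, because the minimum $\mu$ is
attained. So (i) fails.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Take $\rho$, $E$ and $D$
as in Lemma \ref{dom}. By (c), there are points
$a_1,a_2,\ldots\in\partial D\setminus E$ which are dense in
$\partial D$. Set $c_j:=j+\dist(a_j,E)^{-2}$ and, on $D$,
$$
v_j(z):=c_j\bigl(\rho(z)-\|z-a_j\|^2\bigr),\qquad
u:=\sup_{j\ge1}\,\max\{-1,v_j\}.
$$

Since $\|z\|^2-\|z-a_j\|^2$ is real affine, (a) shows that $v_j$ is
pluriharmonic on $D\setminus E$. By the choice of $c_j$, we have
$v_j<-1$ on $D\cap E$, hence also near this set. So $\max\{-1,v_j\}$
is plurisubharmonic on all of $D$.

Next, $v_j\le j\rho<0$ on $D$. Therefore, on any compact subset of
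$D$, all but finitely many $v_j$ are less than $-1$. Thus $u$ is
locally the maximum of finitely many continuous plurisubharmonic
functions with values in $[-1,0)$, and so it is such a function
itself.

Finally, $v_j\le u<0$ and $\lim_{z\to a_j}v_j(z)=0$, whence
$\lim_{z\to a_j}u(z)=0$. Every neighborhood of a point
$a\in\partial D$ contains some $a_j$, so $\limsup_{z\to a}u(z)=0$.
The last assertion of the theorem follows because $t\mapsto-\log(-t)$
is convex and increasing on $(-\infty,0)$ and tends to $\infty$ at
$0$.\qed
\smallskip

\noindent{\it Remark.} The exceptional set $E\cap\partial D$ has
positive surface measure. By Theorem 1.1 in \cite{NT}, this is so for
any $\rho$ and $E$ with the properties listed in Lemma \ref{dom}.

\end{document}
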